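\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\lin}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Global rigidity in $\ell_p$-spaces]{On the smallest globally rigid graphs in $\ell_p$-spaces and the identifiability of Cayley--Menger varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge4$ be an even integer. A generic framework in $\ell_p^d$ is conjectured to be globally rigid exactly when its graph is $2$-connected and still has $d$ edge-disjoint spanning trees after the deletion of any edge. We prove this, for every $d$ and every such $p$, for all graphs with at most $2d+1$ vertices. This classifies the globally rigid graphs of the smallest possible order. It also shows that $K_n$ is globally rigid if and only if $n\ge 2d+1$, and that every proper secant variety of the $p$-Cayley--Menger variety is generically identifiable. For graphs of any order, we prove that vertex-redundant rigidity implies global rigidity. The main tool is a coning theorem, obtained by moving tangent spaces in families. The conjecture for arbitrary graphs is not settled here.
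\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper $p\ge4$ is an even integer and $q=p-1$. Graphs are finite and simple, and have at least two vertices. Let $G=(V,E)$ be a graph with $n$ vertices and an arbitrary orientation. For $u\in\CC^V$ and an edge $e=ij$, we write $u_e=u_i-u_j$. A \emph{configuration} is a point $x=(x_i)_{i\in V}$ of $(\CC^d)^V$, and $x^k\in\CC^V$ denotes its $k$-th coordinate. The \emph{measurement map} is
\[
 \varphi_{G,d}:(\CC^d)^V\to\CC^E,\qquad x\mapsto\Bigl(\sum_{k=1}^d (x^k_e)^p\Bigr)_{e\in E}.
\]
For real $x$, it records the $p$-th powers of the edge lengths of the \emph{framework} $(G,x)$ in $\ell_p^d$.

A \emph{congruence} of $\CC^d$ is a composition of a translation, a permutation of the coordinates, and multiplications of the coordinates by $p$-th roots of unity. The real congruences are the isometries of $\ell_p^d$. A configuration is \emph{generic} if its entries are algebraically independent over $\QQ$. Let $r_d(G)$ be the rank of the differential of $\varphi_{G,d}$ at a generic point. We say that $G$ is \emph{$d$-rigid} if $r_d(G)=d(n-1)$.

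A real framework $(G,x)$ is \emph{globally rigid} if every real configuration with the same measurements is congruent to $x$. We call $G$ \emph{$d$-identifiable} if, for generic $x$, every \emph{complex} configuration with the same measurements is congruent to $x$. This implies that every generic real framework of $G$ is globally rigid.

These are properties of secant varieties. Let $X_G\subset\CC^E$ be the closure of the image of $\varphi_{G,1}$. For the complete graph $K_n$, this cone is the \emph{$p$-Cayley--Menger variety} of \cite{ST}. The closure of the image of $\varphi_{G,d}$ is the $d$-th secant variety $\sigma_d(X_G)$. Rigidity thus concerns the dimension of $\sigma_d(X_G)$, and identifiability concerns the number of decompositions of its general point.

Kitson and Power \cite{KP} proved that a graph is $2$-rigid if and only if it has two edge-disjoint spanning trees. The analogous statement with $d$ trees is conjectured for every $d$ (see \cite{DKN}). Global rigidity in the plane was characterized by Dewar, Hewetson and Nixon \cite{DHN} and, for all generic frameworks in $\ell_p^2$, by Sugiyama and Tanigawa \cite{ST}. The conjectured extension of their results to all $d\ge2$ reads as follows:
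\begin{equation}\label{conj}
\parbox{0.85\textwidth}{a generic real framework of $G$ in $\ell_p^d$ is globally rigid if and only if $G$ is $2$-connected and $G-e$ has $d$ edge-disjoint spanning trees for every edge $e$.}
\end{equation}

In contrast with the Euclidean case, (\ref{conj}) is not trivial even for complete graphs. Dewar, Kitson and Nixon \cite{DKN} showed that $K_{2d}$ is $d$-rigid, and (\ref{conj}) predicts that global rigidity begins at $K_{2d+1}$. The general criterion of Massarenti and Mella \cite{MM}, which is applied to rigidity in \cite{CMNT}, deduces $d$-identifiability from the dimension of the \emph{next} secant variety. It needs at least $(d+1)(n-1)$ edges, and so it says nothing about any graph with $2d+1$ vertices. This raises a basic question:
\begin{center}
Which are the smallest globally rigid graphs in $\ell_p^d$?
\end{center}
Our first result answers it for all $d$ and $p$.

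\begin{theorem}\label{thm_small}
Let $d\ge2$, and let $G=(V,E)$ be a graph with $n\le 2d+1$ vertices.
\begin{enumerate}
\item[(i)] $G$ is $d$-rigid if and only if $|E|\ge d(n-1)$, if and only if $G$ has $d$ edge-disjoint spanning trees.
\item[(ii)] The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $G$ is $d$-identifiable;
\item[(b)] some (equivalently, every) generic real framework of $G$ in $\ell_p^d$ is globally rigid;
\item[(c)] $G$ is $2$-connected, and $G-e$ has $d$ edge-disjoint spanning trees for every $e\in E$;
\item[(d)] $G$ is obtained from $K_{2d+1}$ by deleting at most $d-1$ edges.
\end{enumerate}
\end{enumerate}
\end{theorem}

The next result applies to graphs of any order. A set of vertices is a \emph{connected dominating set} if it induces a connected subgraph and every other vertex has a neighbour in it.

\begin{theorem}\label{thm_vertex}
Suppose that $G$ has a connected dominating set $R$ such that $\deg v\ge d+1$ and $G-v$ is $d$-rigid for every $v\in R$. Then $G$ is $d$-identifiable. In particular, if $n\ge3$ and $G-v$ is $d$-rigid for every vertex $v$, then every generic real framework of $G$ in $\ell_p^d$ is globally rigid.
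\end{theorem}

As an application, we settle the identifiability problem for the $p$-Cayley--Menger variety.

\begin{corollary}\label{cor_complete}
Let $d\ge2$ and $n\ge3$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] generic real frameworks of $K_n$ in $\ell_p^d$ are globally rigid;
\item[(b)] a general point of $\sigma_d(X_{K_n})$ is a sum of $d$ points of $X_{K_n}$ in exactly one way, up to order;
\item[(c)] $\sigma_d(X_{K_n})$ does not fill the ambient space;
\item[(d)] $n\ge2d+1$.
\end{enumerate}
\end{corollary}

\begin{remark}
We compare these statements with earlier work.
\begin{enumerate}
\item[(a)] The last assertion of Theorem~\ref{thm_vertex} is the $\ell_p$-analogue of a Euclidean theorem of Tanigawa \cite{Ta}. We keep his idea of letting $v$ move while $G-v$ stays fixed. The additional step is Proposition~\ref{prop_torelli}.
\item[(b)] The rigidity of $K_{2d}$, and the fact that coning preserves the independence of edges when the dimension is raised by one, are due to \cite{DKN}. The first fact is reproved in the course of our induction. Our coning theorem (Theorem~\ref{thm_cone}) starts instead from a graph with redundant edges.
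\end{enumerate}
\end{remark}

\begin{example}
Let $d\ge3$, and delete a matching with $d-1$ edges from $K_{2d+1}$. The resulting graph $G$ has $d(n-1)+1$ edges, and $\sigma_d(X_G)$ is a hypersurface. No graph $G-v$ is $d$-rigid, so Theorem~\ref{thm_vertex} does not apply. Nevertheless $G$ is $d$-identifiable, by Theorem~\ref{thm_small}.
\end{example}

In \S\ref{sect_prep} we collect the facts on tangent spaces and stresses that are used later. In \S\ref{sect_vertex} we treat a vertex whose deletion leaves a rigid graph, and prove Theorem~\ref{thm_vertex}. In \S\ref{sect_main} we prove the coning theorem and deduce Theorem~\ref{thm_small} and Corollary~\ref{cor_complete}. In \S\ref{sect_final} we discuss what remains open.

\section{Some geometric properties of measurement maps}\label{sect_prep}

\subsection{Tangent spaces and stresses}

Products and powers of vectors are taken entrywise, and $\lin{\ ,\ }$ is the standard bilinear pairing. For $u\in\CC^V$, put $\delta u=(u_e)_e\in\CC^E$, and let $\partial:\CC^E\to\CC^V$ be the transpose of $\delta$. The image of the differential of $\varphi_{G,d}$ at $x$ is
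\[
 T(x)=\sum_{k=1}^d(\delta x^k)^q\cdot\delta(\CC^V).
\]
For generic $x$, this is the tangent space to $\sigma_d(X_G)$ at $\varphi_{G,d}(x)$, as in Terracini's lemma.

A \emph{stress} at $x$ is a vector $\omega\in T(x)^\perp$, that is, a solution of $\partial(\omega\,(\delta x^k)^q)=0$ for $1\le k\le d$. Its $k$-th \emph{Hessian} is the symmetric bilinear form
\[
 B_k(\omega)(u,u')=\sum_{e\in E}\omega_e(x^k_e)^{q-1}u_eu'_e
\]
on $\CC^V$. Its kernel contains $x^k$ and the constant vector $\mathbf 1$.

For $n\ge3$, we say that $G$ has \emph{property $(\mathrm H_d)$} if $G$ is $d$-rigid and, at a generic configuration, some stress satisfies $\rank B_1(\omega)=n-2$.

\begin{remark}\label{rem_basic}
We will use the following observations.
\begin{enumerate}
\item[(a)] The stresses form a vector bundle over the Zariski open set where $\dim T(x)=d(n-1)$. To prove $(\mathrm H_d)$, it is therefore enough to find one point of this set and one stress there with $\rank B_1\ge n-2$. By symmetry in the coordinates, a general stress at a generic point then has $\rank B_k=n-2$ for all $k$.
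\item[(b)] Suppose that $G$ is $d$-rigid, that $x$ is generic, and that $\varphi_{G,d}(x')=\varphi_{G,d}(x)$. Translate both configurations so that a fixed vertex lies at the origin. The measurements generate a field of transcendence degree $d(n-1)$. Hence the remaining $d(n-1)$ entries of $x'$ are algebraically independent over $\QQ$, and they are algebraic over $\QQ(x)$.
\item[(c)] A $d$-rigid graph has $d$ edge-disjoint spanning trees. Indeed, delete the columns of one vertex from the Jacobian matrix, and apply the Laplace expansion along the $d$ blocks of columns to a non-zero maximal minor. A non-zero term gives the trees.
\item[(d)] Let $f_1,\dots,f_s\in\QQ[t_1,\dots,t_d]$ be linearly independent. Their values at $m$ generic points form a matrix of rank $\min\{m,s\}$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem_add}
Let $G'$ be obtained from a $d$-rigid graph $G$ by adding a vertex $v$ of degree $m$.
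\begin{enumerate}
\item[(i)] If $m\ge d$, then $G'$ is $d$-rigid.
\item[(ii)] If $m\ge d+1$ and $G$ has property $(\mathrm H_d)$, then so does $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a generic configuration. Put $c_k=((x_i^k-x_v^k)^q)_i$ and $c_1'=((x_i^1-x_v^1)^{q-1})_i$, where $i$ runs over the neighbours of $v$. If $m\ge d$, then $c_1,\dots,c_d$ are linearly independent by Remark~\ref{rem_basic} (d). This gives (i).

If $m\ge d+1$, then $c_1,\dots,c_d,c_1'$ are linearly independent. Choose $w\in\CC^m$ with $\lin{w,c_k}=0$ for all $k$ and $\lin{w,c_1'}\ne0$. Since $G$ is $d$-rigid, the map $\omega\mapsto(\partial(\omega(\delta x^k)^q))_k$ on $G$ is onto $(\mathbf 1^\perp)^d$. So $w$, viewed as a vector on the new edges, extends to a stress $\omega_1$ of $G'$.

Let $\omega_0$ be a stress of $G$ such that $B_1(\omega_0)$ is non-degenerate on a subspace $U\subset\CC^V$ of dimension $n-2$. On the span of $U$ and the indicator vector of $v$, the Gram determinant of $B_1(\omega_0+\varepsilon\omega_1)$ is
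\[
 \varepsilon\lin{w,c_1'}\det(B_1(\omega_0)|_U)+O(\varepsilon^2).
\]
This is non-zero for small $\varepsilon\neq0$, which proves (ii).
\end{proof}

\subsection{A sufficient condition and a necessary condition}

\begin{lemma}\label{lem_line}
Let $G$ be $2$-connected and let $u\in\CC^V$ be generic. If $(\delta u')^p=(\delta u)^p$, then $\delta u'=\zeta\,\delta u$ for a $p$-th root of unity $\zeta$.
\end{lemma}

\begin{proof}
We have $u'_e=\zeta_eu_e$ with $\zeta_e^p=1$. Along any cycle, $\sum\pm\zeta_eu_e=0$. The $u_i$ are linearly independent over $\overline\QQ$, so $\zeta_e$ is constant on the cycle. Since $G$ is $2$-connected, any two edges lie on a common cycle.
\end{proof}

The next criterion is not new. It is the principle that a variety which is not weakly defective is identifiable \cite{CC}; see \cite{ST} for stress criteria in $\ell_p$-spaces. We include a proof in the form we need.

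\begin{proposition}\label{prop_stress}
A $2$-connected graph with property $(\mathrm H_d)$ is $d$-identifiable.
\end{proposition}

\begin{proof}
Let $x$ be generic and let $y=\varphi_{G,d}(x)$. Let $\Pi$ be the closure of the fibre through $y$ of the Gauss map of $\sigma_d(X_G)$. It is a linear space \cite[Chapter I]{Zak}. We claim that
\begin{equation}\label{eq_gauss}
 \Pi=\operatorname{span}\{(\delta x^1)^p,\dots,(\delta x^d)^p\}.
\end{equation}
The right hand side has dimension $d$, by rigidity. It is contained in $\Pi$, because rescaling the coordinates $x^k$ does not change $T(x)$.

For the converse, note that modulo translations $\varphi_{G,d}$ is a local isomorphism at $x$ onto $\sigma_d(X_G)$. A line in $\Pi$ through $y$ lifts to a curve $x(s)$ along which $T(x(s))$ is constant. Every stress $\omega$ at $x$ is therefore a stress at $x(s)$. Differentiating gives $\dot x^k\in\ker B_k(\omega)$, and this kernel is $\operatorname{span}\{\mathbf 1,x^k\}$ for general $\omega$. Thus $\dim\Pi\le d$, and (\ref{eq_gauss}) follows.

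Now suppose that $\varphi_{G,d}(x')=y$. By Remark~\ref{rem_basic} (b), the equality (\ref{eq_gauss}) holds for $x'$ as well.

The polynomials $(u_i-u_j)^p$ are linearly independent, so $X_G$ spans $\CC^E$. There is a non-zero stress, so the codimension of $X_G$ is at least $(d-1)(n-1)+1\ge d$. We now use the generalized trisecant lemma \cite[Proposition 1.4.3]{Ru}: the span of $d$ general points of an irreducible non-degenerate projective variety of codimension at least $d$ contains no other point of the variety. After a permutation, we obtain $(\delta x'^k)^p=\lambda_k(\delta x^k)^p$ for all $k$. Summing over $k$ shows that every $\lambda_k$ equals $1$, and Lemma~\ref{lem_line} completes the proof.
\end{proof}

In the other direction we use Hendrickson's argument \cite{He}, which was carried over to normed spaces in \cite{DHN}.

\begin{lemma}\label{lem_necessary}
Let $d\ge2$. If $|E|\le d(n-1)$, then no generic real framework of $G$ in $\ell_p^d$ is globally rigid.
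\end{lemma}

\begin{proof}
We work with real configurations modulo translations. Let $x$ be generic. If $G$ is not $d$-rigid, the fibre of $\varphi_{G,d}$ through $x$ has positive dimension by the constant rank theorem, and we are done. So assume that $G$ is $d$-rigid. Then $|E|=d(n-1)$ and $n\ge2d\ge4$.

Fix an edge $e$, and let $F$ be the fibre of $\varphi_{G-e,d}$ through $x$. The graph $G-e$ is connected by Remark~\ref{rem_basic} (c), so $F$ is compact. The measurements of $G-e$ at $x$ are algebraically independent, so they form a regular value. Hence $F$ is a smooth curve.

Suppose that a configuration is fixed by a non-trivial signed permutation. Then some $\delta x^k$ is zero or equals $\pm\delta x^l$ with $l\ne k$. The differential at such a point has rank at most $(d-1)(n-1)<|E|-1$, so the point is not on $F$.

The quotient of $F$ by the signed permutations is therefore a union of circles. The length of $e$ is a function on this quotient with non-zero derivative at the class of $x$. So it takes the same value at another point of the same circle.
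\end{proof}

\section{Case of a redundant vertex}\label{sect_vertex}

\subsection{Recovering points from their distance functions}

Put $P(t)=t_1^p+\dots+t_d^p$. For points $x_1,\dots,x_m\in\CC^d$, define
\[
 \psi_x:\CC^d\to\CC^m,\qquad t\mapsto(P(t-x_1),\dots,P(t-x_m)).
\]

\begin{proposition}\label{prop_torelli}
Suppose that each of $(x_1,\dots,x_m)$ and $(x'_1,\dots,x'_m)$ affinely spans $\CC^d$.
\begin{enumerate}
\item[(i)] The image of $\psi_x$ is Zariski closed.
\item[(ii)] If $\psi_x(\CC^d)\subset\psi_{x'}(\CC^d)$, then some congruence maps $x_i$ to $x_i'$ for all $i$.
\item[(iii)] If the entries of $t$ are algebraically independent over $\QQ(x)$, then $\psi_x^{-1}(\psi_x(t))=\{t\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $x_1=x_1'=0$. As $|t|\to\infty$, we have
\begin{equation}\label{eq_asymp}
 P(t-x_i)-P(t)=-p\lin{t^q,x_i}+O(|t|^{q-1}).
\end{equation}
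Since the $x_i$ span $\CC^d$, the vector formed by the left hand sides has norm comparable to $|t|^q$. So $\psi_x$ is proper. Its image is closed and constructible, which proves (i).

(ii) Fix $\tau\in\CC^d$. For each $\lambda>0$, choose $\tau'_\lambda$ with $\psi_x(\lambda\tau)=\psi_{x'}(\lambda\tau_\lambda')$. By (\ref{eq_asymp}), $\tau'_\lambda$ stays bounded as $\lambda\to\infty$, and every limit point $\tau'$ satisfies
\begin{equation}\label{eq_limit}
 P(\tau')=P(\tau),\qquad\lin{\tau'^q,x_i'}=\lin{\tau^q,x_i}\quad(1\le i\le m).
\end{equation}
As $\tau$ is arbitrary, the $m\times d$ matrices with rows $x_i$ and $x'_i$ have the same column space. So $x_i=A^Tx_i'$ for some $A\in\mathrm{GL}_d(\CC)$, and (\ref{eq_limit}) becomes
\[
 P(\tau')=P(\tau),\qquad\tau'^q=A\tau^q.
\]

These algebraic equations have a solution $\tau'$ for every $\tau$. Hence they have a holomorphic solution $\tau'(\tau)$ on some non-empty open set. Since $dP=\frac pq\lin{\tau,d(\tau^q)}$, differentiating the first equation gives $\tau=A^T\tau'$. Thus $\tau'=M\tau$ and $x_i'=Mx_i$, where $M=(A^T)^{-1}$.

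The identity $(M\tau)^q=A\tau^q$ has no mixed monomials on its right hand side. As $q\ge2$, each row of $M$ has exactly one non-zero entry. The identity $P(M\tau)=P(\tau)$ shows that these entries are $p$-th roots of unity. So $M$ is a congruence.

(iii) The set of points $t$ with the stated property is constructible over $\QQ(x)$. It is therefore enough to find one such point whose entries are algebraically independent over $\QQ(x)$.

Take $\tau$ with entries algebraically independent over $\QQ(x)$. Suppose that $\psi_x(\lambda\tau)=\psi_x(\lambda\tau'_\lambda)$ and $\tau'_\lambda\ne\tau$ for all positive integers $\lambda$. By (\ref{eq_limit}), a limit point $\tau'$ has $\tau'_k=\zeta_k\tau_k$ with $\zeta_k^q=1$, and $\sum\zeta_k\tau_k^p=\sum\tau_k^p$. Hence all $\zeta_k=1$, and $\tau_\lambda'\to\tau$.

On the other hand, the maps $s\mapsto\lambda^{-q}(P(\lambda s-x_i)-P(\lambda s))_i$ converge, together with their derivatives, to $s\mapsto(-p\lin{s^q,x_i})_i$. The limit is an immersion at $\tau$. So for large $\lambda$ these maps are injective on a fixed neighbourhood of $\tau$, which is a contradiction.
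\end{proof}

\subsection{Proof of Theorem~\ref{thm_vertex}}

\begin{proof}[Proof of Theorem~\ref{thm_vertex}]
Let $x$ be generic and let $\varphi_{G,d}(x')=\varphi_{G,d}(x)$. Fix $v\in R$. Translate both configurations so that one neighbour of $v$ lies at the origin. Let $K$ be the algebraic closure of the field generated by the entries of the points $x_i$ with $i\ne v$. By Remark~\ref{rem_basic} (b) applied to $G-v$, the points $x_i'$ with $i\ne v$ are defined over $K$, and any $d+1$ of them are affinely independent. The entries of $x_v$ are algebraically independent over $K$.

Form $\psi_x$ and $\psi_{x'}$ from the neighbours of $v$. The image of $\psi_{x'}$ is a closed subvariety defined over $K$, and it contains $\psi_x(x_v)=\psi_{x'}(x'_v)$. So it contains the whole image of $\psi_x$. By Proposition~\ref{prop_torelli} (ii), there is a congruence $g_v$ with $g_v(x_i)=x_i'$ for all neighbours $i$ of $v$. Part (iii) then gives $g_v(x_v)=x'_v$. Undoing the translations, we obtain such a congruence $g_v$ for the original configurations.

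If $v,w\in R$ are adjacent, then $g_v$ and $g_w$ agree at $x_v$ and at $x_w$. Their linear parts are matrices over $\overline\QQ$ that agree on the generic vector $x_v-x_w$, so $g_v=g_w$. Since $R$ is connected and dominating, a single congruence maps $x$ to $x'$.

For the last assertion, note that a $d$-rigid graph is connected and has minimum degree at least $d$. If every $G-v$ is $d$-rigid, it follows that $G$ is connected and has minimum degree at least $d+1$. So we may take $R=V$.
\end{proof}

\section{Proof of main results}\label{sect_main}

\subsection{A coning theorem}

The \emph{cone} $\widehat H$ over a graph $H$ is obtained by adding an apex adjacent to every vertex of $H$.

\begin{theorem}\label{thm_cone}
Let $H$ be a $d$-rigid graph with $m\le qd+1$ vertices, and put $\rho=r_{d+1}(H)-r_d(H)$.
\begin{enumerate}
\item[(i)] If $\rho\ge d$, then $\widehat H$ is $(d+1)$-rigid.
\item[(ii)] If $\rho\ge d+1$ and $H$ has property $(\mathrm H_d)$, then $\widehat H$ has property $(\mathrm H_{d+1})$.
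\end{enumerate}
\end{theorem}

Fix a generic configuration $(x^1,\dots,x^d,y)$ of $H$ in dimension $d+1$. Let $S$ be the space of stresses at the $d$-dimensional configuration $x=(x^1,\dots,x^d)$. Put
\[
 W=\{\partial(\omega\,(\delta y)^q)\mid\omega\in S\}\subset\CC^m.
\]
The kernel of the map $S\to W$ is the space of stresses at $(x,y)$, so $\dim W=\rho$. For $s\in\CC$, put
\[
 c_k(s)=\bigl((x_i^k-s)^q\bigr)_i,\qquad c_k'(s)=\bigl((x_i^k-s)^{q-1}\bigr)_i.
\]
We regard these vectors of $\CC^m$ also as linear forms on $W$.

The space $W$ depends on $x$, so we cannot assume that it is in general position with respect to the curves $c_k$. In the following lemma, the symmetry among the coordinates takes the place of general position.

\begin{lemma}\label{lem_rado}
Assume that $m\le qd+1$.
\begin{enumerate}
\item[(i)] If $\rho\ge d$, then $c_1(t_1),\dots,c_d(t_d)$ are linearly independent on $W$ for general $t\in\CC^d$.
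\item[(ii)] If $\rho\ge d+1$, then for every $w$ in a non-empty Euclidean open subset of $W$ there is a point $t\in\CC^d$ such that the forms $c_k(t_k)$ are linearly independent on $W$, and
\[
 \lin{w,c_k(t_k)}=0,\qquad\lin{w,c'_k(t_k)}\ne0\qquad(1\le k\le d).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $R_k\subset W^*$ be the span of the forms $c_k(s)$ with $s\in\CC$. It is spanned by $\mathbf 1,x^k,\dots,(x^k)^q$. By Remark~\ref{rem_basic} (d), the $qd+1$ vectors $\mathbf 1$ and $(x^k)^r$, for $1\le k\le d$ and $1\le r\le q$, span $\CC^m$. Hence
\begin{equation}\label{eq_span}
 R_1+\dots+R_d=W^*.
\end{equation}

A permutation of $x^1,\dots,x^d$ is induced by an automorphism of $\QQ(x,y)$ that preserves $W$. So $\dim\sum_{k\in I}R_k$ depends only on $|I|$; denote it by $h(|I|)$. The dimension of a sum of subspaces is submodular in $I$, so $h$ is concave. Since $h(0)=0$ and $h(d)=\rho$, we get
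\[
 h(a)\ge a\rho/d\ge a\qquad(0\le a\le d).
\]

Rado's theorem \cite{Ra} states that subspaces $R_k$ with $\dim\sum_{k\in I}R_k\ge|I|$ for all $I$ contain linearly independent vectors $v_k\in R_k$. Each $R_k$ is spanned by the curve $c_k$. Expanding $v_1\wedge\dots\wedge v_d$ therefore shows that $c_1(t_1)\wedge\dots\wedge c_d(t_d)$ does not vanish identically.

(ii) Let $L(t)\subset W^*$ be the span of the forms $c_k(t_k)$. Take $t$ with entries algebraically independent over $\QQ(x,y)$. We claim that $c_k'(t_k)\notin L(t)$ for every $k$.

Otherwise, by the same symmetry, $c'_k(t_k)\in L(t)$ for all $k$. The derivative of $c_k$ is $-q\,c_k'$. So the rational map $t\mapsto L(t)$ to the Grassmannian has zero differential, and is constant. Its value is a $d$-dimensional space containing every $R_k$. This contradicts (\ref{eq_span}), since $\rho>d$.

By the claim, a general $w\in L(t)^\perp$ has the required properties. Each $t_k$ is then a simple root of the polynomial $\lin{w,c_k(s)}$. By the implicit function theorem, the same properties hold for every nearby $w\in W$, with a nearby $t$.
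\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cone}]
Place the apex at $(t_1,\dots,t_d,1/\varepsilon)$. Write a vector on the edges of $\widehat H$ as $(\omega,\varepsilon^qw)$, where $\omega$ is indexed by the edges of $H$ and $w\in\CC^m$ by the edges at the apex. Let $\pi:\CC^m\to\CC^{m-1}$ forget one entry. For $\varepsilon\ne0$, this vector is a stress if and only if
\begin{equation}\label{eq_system}
\begin{aligned}
 \partial(\omega\,(\delta y)^q)+w\,(\varepsilon y-\mathbf 1)^q&=0,\\
 \pi\bigl(\partial(\omega\,(\delta x^k)^q)+\varepsilon^qw\,c_k(t_k)\bigr)&=0\qquad(1\le k\le d),\\
 \lin{w,c_k(t_k)}&=0\qquad(1\le k\le d).
\end{aligned}
\end{equation}
Indeed, in each coordinate the equilibrium equations sum to zero, so any one of them may be omitted. We omit the equation at the apex in the last coordinate, and the equation at one vertex of $H$ in each of the others.

The system (\ref{eq_system}) consists of $(d+1)m$ linear equations in $(\omega,w)$, with coefficients polynomial in $\varepsilon$. If these equations are independent for some $\varepsilon\neq0$, then $\widehat H$ is $(d+1)$-rigid.

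(i) Set $\varepsilon=0$. The second line of (\ref{eq_system}) consists of independent equations, because $H$ is $d$-rigid, and it says that $\omega\in S$. Since $q$ is odd, the first line determines $w=\partial(\omega(\delta y)^q)\in W$. For general $t$, the third line imposes $d$ further independent conditions, by Lemma~\ref{lem_rado} (i). So the equations are independent at $\varepsilon=0$, and hence for all small $\varepsilon$.

(ii) The stresses $\omega\in S$ with $\rank B_1(\omega)=m-2$ are dense in $S$. Choose one, say $\omega_0$, whose image $w_0\in W$ lies in the open set of Lemma~\ref{lem_rado} (ii). Take the corresponding point $t$. At $\varepsilon=0$, the equations (\ref{eq_system}) are independent and $(\omega_0,w_0)$ solves them. So this solution extends to a holomorphic family $(\omega_\varepsilon,w_\varepsilon)$ of solutions.

On vectors that vanish at the apex, the first Hessian of the resulting stress of $\widehat H$ is
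\[
 \sum_{e\in E(H)}\omega_{\varepsilon,e}(x^1_e)^{q-1}u_eu'_e+\varepsilon^q\sum_{i=1}^m w_{\varepsilon,i}(x^1_i-t_1)^{q-1}u_iu'_i.
\]
Let $U\subset\CC^m$ be a subspace of dimension $m-2$ on which $B_1(\omega_0)$ is non-degenerate. The vector $\mathbf 1$ lies in the kernel of the first sum for every $\varepsilon$. Hence the Gram determinant on $U\oplus\CC\mathbf 1$ is
\[
 \varepsilon^q\lin{w_0,c_1'(t_1)}\det(B_1(\omega_0)|_U)+O(\varepsilon^{q+1}).
\]
This is non-zero for small $\varepsilon\ne0$. So the Hessian has rank at least $m-1=|V(\widehat H)|-2$, and Remark~\ref{rem_basic} (a) gives $(\mathrm H_{d+1})$.
\end{proof}

\subsection{Graphs with at most $2d+1$ vertices}

A \emph{missing edge} of a graph is a pair of distinct non-adjacent vertices.

\begin{proposition}\label{prop_induction}
The following statements hold for every $d\ge1$.
\begin{enumerate}
\item[$(\mathrm A_d)$] $K_{2d}$ is $d$-rigid.
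\item[$(\mathrm B_d)$] A graph with $2d+1$ vertices and at most $d$ missing edges is $d$-rigid.
\item[$(\mathrm C_d)$] A graph with $2d+1$ vertices and at most $d-1$ missing edges has property $(\mathrm H_d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The graph $K_{2d}$ has exactly $d(2d-1)$ edges. So $(\mathrm A_d)$ implies that $r_d(H)=|E(H)|$ for every subgraph $H$ of $K_{2d}$.

For $d=1$, every connected graph is $1$-rigid. The triangle has a non-zero stress, whose Hessian is non-zero and so has rank $1$. Now assume the three statements for $d$. Since $q\ge3$, we have $2d+2\le qd+1$. Thus Theorem~\ref{thm_cone} is available for graphs with at most $2d+2$ vertices.
\medskip

We first prove $(\mathrm A_{d+1})$. The graph $H=K_{2d+1}$ is $d$-rigid by $(\mathrm B_d)$. Take the last coordinate $y$ to be the indicator vector of a vertex $v$. Then $(\delta y)^q\cdot\delta(\CC^{V(H)})$ is the coordinate subspace spanned by the edges at $v$. Applying $(\mathrm A_d)$ to $H-v$, we obtain $r_{d+1}(H)=|E(H)|$. So
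\[
 \rho=d(2d+1)-2d^2=d,
\]
and $K_{2d+2}=\widehat H$ is $(d+1)$-rigid by Theorem~\ref{thm_cone} (i).
\medskip

Next, let $G$ have $2d+3$ vertices and $f\le d+1$ missing edges. The missing edges cover at most $2d+2$ vertices. Hence $G=\widehat H$ for a graph $H$ with $2d+2$ vertices and $f$ missing edges. Choose a vertex $v$ of $H$ on a missing edge, or any vertex if $f=0$. Then $H-v$ has at most $\max\{f-1,0\}$ missing edges, and $\deg_Hv\ge2d+1-f\ge d$. By $(\mathrm B_d)$ and Lemma~\ref{lem_add} (i), $H$ is $d$-rigid.

By $(\mathrm A_{d+1})$ we have $r_{d+1}(H)=|E(H)|$. Therefore
\[
 \rho=(d+1)(2d+1)-f-d(2d+1)=2d+1-f\ge d,
\]
and Theorem~\ref{thm_cone} (i) gives $(\mathrm B_{d+1})$.

Finally, suppose that $f\le d$. Then $H-v$ has at most $d-1$ missing edges, $\deg_Hv\ge d+1$, and $\rho\ge d+1$. By $(\mathrm C_d)$ and Lemma~\ref{lem_add} (ii), $H$ has property $(\mathrm H_d)$. Theorem~\ref{thm_cone} (ii) gives $(\mathrm C_{d+1})$.
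\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_small}]
(i) Rigidity implies the existence of the trees, by Remark~\ref{rem_basic} (c), and the trees give $|E|\ge d(n-1)$. For $2\le n\le2d+1$, this inequality means that either $G=K_{2d}$, or $n=2d+1$ and at most $d$ edges are missing. In both cases $G$ is $d$-rigid, by Proposition~\ref{prop_induction}.

(ii) Condition (d) is equivalent to $|E|\ge d(n-1)+1$. Assume (d). Then $G$ is $2$-connected, because disconnecting $K_{2d}$ requires the deletion of at least $2d-1$ edges. Propositions~\ref{prop_induction} and \ref{prop_stress} give (a). Part (i), applied to each $G-e$, gives (c).

Conversely, (c) implies (d) by counting edges. Condition (a) implies that every generic real framework is globally rigid. If some generic real framework is globally rigid, then (d) holds by Lemma~\ref{lem_necessary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_complete}]
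By $(\mathrm A_d)$ and Lemma~\ref{lem_add} (i), we have $r_d(K_n)=\min\{d(n-1),\binom n2\}$. So (c) and (d) are equivalent. By Lemma~\ref{lem_line}, condition (b) is equivalent to the $d$-identifiability of $K_n$, and hence implies (a). Lemma~\ref{lem_necessary} shows that (a) implies (d). If (d) holds, then $K_{n-1}$ is $d$-rigid, and Theorem~\ref{thm_vertex} gives (b).
\end{proof}

\section{Concluding remark}\label{sect_final}

We have proved (\ref{conj}) for complete graphs, for all graphs with at most $2d+1$ vertices, and for the graphs covered by Theorem~\ref{thm_vertex}. For arbitrary graphs we prove neither (\ref{conj}) nor the corresponding conjecture on $d$-rigidity.

The induction in \S\ref{sect_main} uses the small order of the graph in two places. First, it needs a vertex adjacent to all the others. Second, it needs the bound $m\le qd+1$, which enters only through (\ref{eq_span}). The second restriction may be an artefact of the proof.

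\begin{question}
Does Theorem~\ref{thm_cone} hold without any bound on the number of vertices of $H$?
\end{question}

The argument above shows that it would suffice to prove $\dim(R_1+\dots+R_d)\ge\min\{\rho,d+1\}$ for every $d$-rigid graph.

\begin{thebibliography}{CMNT}

\bibitem[CC]{CC} L. Chiantini and C. Ciliberto, \emph{On the concept of $k$-secant order of a variety}, J. London Math. Soc. \textbf{73} (2006), 436--454.

\bibitem[CMNT]{CMNT} J. Cruickshank, F. Mohammadi, A. Nixon and S. Tanigawa, \emph{Identifiability of points and rigidity of hypergraphs under algebraic constraints}, preprint, 2023.

\bibitem[DHN]{DHN} S. Dewar, J. Hewetson and A. Nixon, \emph{Uniquely realisable graphs in analytic normed planes}, Int. Math. Res. Not. (2024).

\bibitem[DKN]{DKN} S. Dewar, D. Kitson and A. Nixon, \emph{Which graphs are rigid in $\ell_p^d$?}, J. Global Optim. \textbf{83} (2022), 49--71.

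\bibitem[He]{He} B. Hendrickson, \emph{Conditions for unique graph realizations}, SIAM J. Comput. \textbf{21} (1992), 65--84.

\bibitem[KP]{KP} D. Kitson and S. C. Power, \emph{Infinitesimal rigidity for non-Euclidean bar-joint frameworks}, Bull. London Math. Soc. \textbf{46} (2014), 685--697.

\bibitem[MM]{MM} A. Massarenti and M. Mella, \emph{Bronowski's conjecture and the identifiability of projective varieties}, Duke Math. J. \textbf{173} (2024).

\bibitem[Ra]{Ra} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford \textbf{13} (1942), 83--89.

\bibitem[Ru]{Ru} F. Russo, \emph{On the geometry of some special projective varieties}, Lecture Notes of the Unione Matematica Italiana 18, Springer, 2016.

\bibitem[ST]{ST} T. Sugiyama and S. Tanigawa, \emph{Generic global rigidity in $\ell_p$-space and the identifiability of the $p$-Cayley--Menger varieties}, preprint, 2024.

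\bibitem[Ta]{Ta} S. Tanigawa, \emph{Sufficient conditions for the global rigidity of graphs}, J. Combin. Theory Ser. B \textbf{113} (2015), 123--140.

\bibitem[Zak]{Zak} F. L. Zak, \emph{Tangents and secants of algebraic varieties}, Translations of Mathematical Monographs 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
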